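\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\bY}{\mathbf Y}
\newcommand{\uL}{{\underline L}}
\newcommand{\uD}{{\underline D}}
\newcommand{\uK}{{\underline K}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Hofer Energy and Disc Preserving Diffeomorphisms in Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
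Consider $k$ disjoint discs of area $\lambda$ in a compact surface of area $1$ other than the sphere, and a Hamiltonian diffeomorphism permuting them. If $\lambda>\frac1{k+1}$, every homogeneous quasimorphism of the mapping class group, evaluated on the braid traced by the discs, gives a lower bound for the Hofer energy. No non-contractible circle has to be preserved, and the surface may be closed. The threshold is optimal: if $\lambda\le\frac1{k+1}$, every braid is realised with energy less than $3$. We also determine exactly which braids have powers of linearly growing energy. This strengthens a theorem of Morabito and Trifa.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\Sigma=\Sigma_{g,p}$ is a compact connected oriented surface of genus $g\ge0$ with $p\ge0$ boundary components, different from the sphere, and $\omega$ is an area form of total area $1$. We write $\Ham_c(\Sigma)$ for the group of time-one maps $\phi^1_H$ of Hamiltonians compactly supported in the interior. The Hofer norm and distance are
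\[
\norm{\varphi}=\inf_{\phi_H^1=\varphi}\norm H,\qquad \norm H=\int_0^1(\max H_t-\min H_t)\,dt,\qquad d_H(\varphi,\psi)=\norm{\varphi\psi^{-1}}.
\]
Fix disjoint closed discs $D_1,\dots,D_k$ in the interior of $\Sigma$, each of area $\lambda\in(0,\frac1k)$, and put
\[
\delta=(k+1)\lambda-1.
\]
Thus $\delta>0$ means that the complement of the discs is smaller than one disc. We ask how much energy it takes to move the discs along a given braid.

\subsection{Braid groups and their norms}

Choose $P_i\in D_i$, let $P=\{P_1,\dots,P_k\}$, and let $\B_k(\Sigma)$ be the braid group based at $P$. For a finite set $R$, we denote by $\Mod(\Sigma,R)$ the mapping class group of the interior of $\Sigma$ with marked set $R$. Its elements may permute $R$, and they fix each end. Braids are composed like maps, so that there is a homomorphism $\B_k(\Sigma)\to\Mod(\Sigma,P)$. Its image is the kernel of $\Mod(\Sigma,P)\to\Mod(\Sigma)$, and it is injective when $\chi(\Sigma)<0$ \cite{FM}.

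Two kinds of links $\uL$ will occur.
\begin{itemize}
\item The \emph{disc link} is $\uD=\partial D_1\cup\dots\cup\partial D_k$. We set $\Sigma_\uD=\Sigma$.
\item If $p\ge1$ and $\delta>0$, a \emph{premonotone link} is the union of $\uD$ with $g$ disjoint circles $\alpha_1,\dots,\alpha_g$ which avoid the discs and together do not separate $\Sigma$. When $g\ge1$ we assume $k\ge2$, as in \cite[Section 2.1]{MT}. We let $\Sigma_\uL$ be the planar surface obtained by removing thin annuli around the $\alpha_i$.
\end{itemize}
Let $\Ham_\uL(\Sigma)$ be the stabiliser of $\uL$ in $\Ham_c(\Sigma)$. Following the discs along a Hamiltonian isotopy defines the braid type homomorphism $b$. It maps $\Ham_\uL(\Sigma)$ onto $\B_\uL:=\B_k(\Sigma_\uL)\subset\B_k(\Sigma)$; see \cite[Section 3]{MT} and Lemma \ref{lem:upper}.

A braid in $\B_\uL$ is \emph{elementary} if it is a half twist along an embedded arc, or if it pushes one point along a simple loop. In both cases the arc or loop lies in $\Sigma_\uL$ and avoids the remaining points. Elementary braids generate $\B_\uL$, and $\abs\cdot_\uL$ denotes the associated word norm. It is invariant under diffeomorphisms of $(\Sigma_\uL,P)$. The Hofer norm of a braid is
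\[
\norm\beta_\uL=\inf\{\norm\varphi:\varphi\in\Ham_\uL(\Sigma),\ b(\varphi)=\beta\}.
\]
One always has $\norm\beta_\uD\le\norm\beta_\uL\le\lambda\abs\beta_\uL$.

\subsection{The main result}

For a premonotone link, Morabito and Trifa \cite{MT}, extending \cite{M}, prove that $\norm\beta_\uL\ge\frac12\mathfrak f(\beta)$. Here $\mathfrak f$ is the largest absolute value in an explicit family of homomorphisms $\B_\uL\to\R$. Their estimate needs boundary and needs the circles $\alpha_i$, and it gives nothing on the commutator subgroup. Our main theorem has none of these restrictions.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[i)] Assume $\lambda>\frac1{k+1}$. Let $\Gamma<\Mod(\Sigma,P)$ be a subgroup of finite index containing the image of $\B_k(\Sigma)$, and let $q:\Gamma\to\R$ be a homogeneous quasimorphism. There is $c>0$ such that, for all $\varphi,\psi\in\Ham_\uD(\Sigma)$,
\[
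d_H(\varphi,\psi)\ge c\,\abs{q(b(\varphi\psi^{-1}))}.
\]
\item[ii)] Assume $\lambda\le\frac1{k+1}$. Then $\norm\beta_\uD\le(3k-1)\lambda<3$ for every $\beta\in\B_k(\Sigma)$.
\end{enumerate}
\end{thm}

Estimates of this kind detect every braid whose powers can have unbounded energy.

\begin{thm}\label{thm:growth}
Assume $\lambda>\frac1{k+1}$, let $\uL$ be the disc link or a premonotone link, and let $\beta\in\B_\uL$. Either $\abs{\beta^n}_\uL$ is bounded, and hence so is $\norm{\beta^n}_\uL$, or there is $c>0$ with $\norm{\beta^n}_\uL\ge cn$ for all $n\ge1$.
\end{thm}

The proof decides between the two cases from the Nielsen--Thurston decomposition. For instance, if $k\ge3$ and the $\sigma_i$ are the standard half twists, $(\sigma_1\sigma_2)^3\sigma_1^{-6}$ has linear growth, although $\mathfrak f$ vanishes on it. We also obtain the following.

\begin{cor}\label{cor:one}
\begin{enumerate}
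\item[i)] Let $k=1$, $\lambda>\frac12$, $\chi(\Sigma)<0$ and $1\ne\gamma\in\pi_1(\Sigma)$. If $\gamma$ is a power of a non-separating simple loop, then $\norm{\gamma^n}_\uD\le2\lambda$ for all $n$. Otherwise $\norm{\gamma^n}_\uD$ grows linearly.
\item[ii)] Exclude the case where $k=1$ and $\Sigma$ is a disc or a torus. Then $\norm\cdot_\uD$ is unbounded if and only if $\lambda>\frac1{k+1}$.
\end{enumerate}
\end{cor}

\begin{rem}
For one disc, the problem goes back to a question of Le Roux. Khanevsky \cite{Kh11,Kh15} obtained linear lower bounds in genus $0$. In positive genus he showed that every \emph{homology} class is the trajectory of a diffeomorphism of uniformly bounded energy. This is why the circles $\alpha_i$ are regarded in \cite[Section 1.2]{MT} as a minimal constraint. By Corollary \ref{cor:one}, they are unnecessary once homology is replaced by homotopy.
\end{rem}

For premonotone links we also get explicit constants. They double the bound of \cite{MT} and quantify the non-degeneracy proved in \cite{Ch,MT}.

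\begin{thm}\label{thm:explicit}
Let $\uL$ be premonotone and $1\neq\beta\in\B_\uL$. Then $\norm\beta_\uL\ge\frac\delta{k+g}$, and if $k\geq2$ also $\norm\beta_\uL\ge\mathfrak f(\beta)$. If $g=0$, then
\[
\frac{2\delta}{k(p+2k-2)}\,\abs\beta_\uL\le\norm\beta_\uL\le\lambda\abs\beta_\uL .
\]
\end{thm}

\begin{rem}
The closest earlier work is the solution of the equator problem by Polterovich and Shelukhin \cite{PS}. For four circles on the sphere, they bound by the Hofer energy the number of intersections of a continuation strip with the diagonal. They read these intersections as half twists, and then apply quasimorphisms and conjugation invariant norms. Section \ref{sec:floer}, and with it Theorem \ref{thm:explicit}, adapts their idea.

In positive genus that idea does not suffice for Theorem \ref{thm:main}: Floer theory requires additional strands, about which nothing is known. The new ingredients are a link for which these strands are in a minority, and an extension theorem for quasimorphisms (Theorem \ref{thm:ext}) which lets us discard them.
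\end{rem}

\begin{rem}
It is natural to expect $\norm\cdot_\uL$ and $\abs\cdot_\uL$ to be equivalent whenever $\delta>0$. In positive genus we prove only that they have the same growth on each cyclic subgroup. The constant in Theorem \ref{thm:main} is not explicit.
\end{rem}

\subsection{Structure of the paper}

Section \ref{sec:floer} contains all the Floer theory and proves Theorem \ref{thm:explicit}. Section \ref{sec:ext} concerns mapping class groups only, and proves the extension theorem. The two are combined in Section \ref{sec:main} to prove Theorem \ref{thm:main}. Theorem \ref{thm:growth} and Corollary \ref{cor:one} are proved in Section \ref{sec:growth}.

\section{Quantitative Heegaard-Floer homology and factorisations of braids}\label{sec:floer}

Close up $\Sigma$ to a surface $\widehat\Sigma$ by gluing caps of areas $s_1,\dots,s_p>0$, with centres $z_1,\dots,z_p$. We say that a link $\uK$ of $d$ circles in the interior of $\Sigma$ is \emph{admissible}, with parameter $\eta\ge0$, in the following two cases.
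\begin{itemize}
\item It is $\eta$-monotone in the sense of \cite{CGHMSS}. This means that the closures $B$ of the components of $\widehat\Sigma\setminus\uK$ are planar, and that $\mathrm{Area}(B)+2\eta(k_B-1)$ is independent of $B$, where $k_B$ is the number of boundary circles of $B$.
\item It is premonotone, $\sum s_l=\delta$ and $\eta=0$.
\end{itemize}
Let $X=\Sym^d\widehat\Sigma$, let $T\subset X$ be the torus defined by $\uK$, and let $\Delta$ be the diagonal. Let $X_l$ be the divisor of configurations containing $z_l$, and put $\mathcal D=\Delta\cup\bigcup_lX_l$. Then $\pi_1(X\setminus\mathcal D)=\B_d(\Sigma)$. A meridian of $\Delta$ is a half twist, and a meridian of $X_l$ pushes one point around the $l$-th boundary component. Meridians are thus elementary braids, and they form finitely many conjugacy classes.

We give $X$ a K\"ahler form $\omega_X$ obtained by smoothing the induced form in an arbitrarily small neighbourhood of $\Delta$. We use the following facts. For monotone links they are in \cite[Lemma 4.21 and Section 6]{CGHMSS}, and for premonotone links in \cite[Section 2]{MT}.
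\begin{itemize}
\item[(F1)] There is $\tau>0$ such that $\omega_X(A)+\eta\,\Delta\cdot A=\frac\tau2\mu(A)$ for all $A\in\pi_2(X,T)$, where $\mu$ is the Maslov class.
\item[(F2)] Consider non-degenerate Hamiltonians on $X$ vanishing near $\Delta$, and generic tame almost complex structures which are standard near $\Delta$. The Floer complexes of $T$ are defined over a Novikov field, continuation maps are quasi-isomorphisms, and the homology is non-zero.
\end{itemize}

\subsection{Two positive discs}

A \emph{chord} of a Hamiltonian $H$ on $\Sigma$ is a path of configurations $y(t)=\phi_H^t(y(0))$ with both ends on $T$. The next statement is a version of the Strip Lemma of \cite{PS}. It also counts intersections with the $X_l$, and it treats a braid and its inverse together.

\begin{prp}\label{prp:discs}
Let $\uK$ be admissible, $H$ a Hamiltonian on $\Sigma$, and $\varepsilon>0$. There are a chord $y$ of $H$ and two discs $u^+,u^-$ in $X$ such that:
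\begin{enumerate}
\item[i)] $\partial u^\pm$ consists of $y^{\pm1}$ followed by a path in $T$;
\item[ii)] $u^\pm$ meets $\mathcal D$ only at smooth points, transversally and positively;
\item[iii)] the class $A\in\pi_2(X,T)$ obtained by gluing $u^+$ and $u^-$ along $y$ satisfies
\[
\eta\,\Delta\cdot A+\sum_ls_l\,X_l\cdot A\le d\norm H+\varepsilon .
\]
\end{enumerate}
In particular the braid $[\partial u^\pm]$ is a product of $\mathcal D\cdot u^\pm$ meridians.
\end{prp}

\begin{proof}
We may assume $\min H_t\le0\le\max H_t$. We may also assume that $H$ is non-degenerate. Indeed, by compactness, every chord of a sufficiently small perturbation of $H$ is close to a chord of $H$, and the thin strip between the two misses $\mathcal D$.

Consider the union of $\Delta$ with the set of configurations meeting a cap. Choose a neighbourhood $V$ of this set whose closure misses $\bigcup_t\phi_H^t(T)$. Multiply $\sum_iH_t(x_i)$ by a cut-off function with values in $[0,1]$, equal to $0$ on $V$ and to $1$ near $\bigcup_t\phi_H^t(T)$. The resulting Hamiltonian $F$ on $X$ has the same chords as $H$, and $\norm F\le d\norm H$. Let $F_0$ be a $C^2$-small Hamiltonian supported near $T$, whose chords are the constant paths at the critical points of a Morse function on $T$. We use almost complex structures which are standard on $V$. This does not obstruct transversality, since strips lie outside $V$ near their boundary and their ends.

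Compose the continuation maps from $F_0$ to $F$ and back, defined by linear interpolation. By (F2) the composite is not nilpotent. Its matrix in the basis of critical points therefore has a cycle of non-zero entries $x_1\to x_2\to\dots\to x_n\to x_1$. Each of these entries gives a pair of rigid continuation strips, which meet along a chord of $F$ and glue to a class in $\pi_2(X,T)$. The Maslov index of this class is the difference of the Morse indices of the two critical points. These differences add up to zero around the cycle. Hence one pair $u^+,u^-$ glues to a class $A$ with $\mu(A)\le0$.

Let $\omega'$ be an area form on $\widehat\Sigma$ which equals $\omega$ on $\Sigma$ and gives the caps areas $s_l'$. We can take $\omega'_X=\omega_X$ outside $V$. On $V$ both forms are K\"ahler and the Hamiltonians vanish. So $u^\pm$ are continuation strips for $\omega'_X$ too, and the usual energy estimate reads
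\[
0\le\omega_X'(A)+\norm{F-F_0}.
\]
By (F1),
\[
\omega'_X(A)=\omega_X(A)-\sum_l(s_l-s_l')X_l\cdot A\le-\eta\,\Delta\cdot A-\sum_l(s_l-s_l')X_l\cdot A .
\]
Letting $s'_l\to0$ gives iii), provided $\norm{F_0}\le\varepsilon$.

Near $\mathcal D$ the maps $u^\pm$ are holomorphic, and their boundaries avoid $\mathcal D$. They therefore meet it in finitely many points. Around each of these, add a small generic constant in a holomorphic chart, and cut it off away from $\mathcal D$. This gives ii) without changing the boundaries or the intersection numbers.
\end{proof}

\subsection{Premonotone links}

\begin{lem}\label{lem:upper}
For both kinds of links, $\norm\beta_\uL\le\lambda\abs\beta_\uL$.
\end{lem}

\begin{proof}
For a half twist, enclose the two discs and the arc in a disc of area $2\lambda+\varepsilon$. By Moser's argument we may identify it with a round disc in which the half turn exchanges the two discs. Cut off near the boundary, the half turn has energy at most $\lambda+\varepsilon/2$. For a push, enclose the disc and the loop in an annulus of area $\lambda+\varepsilon$. A full turn of the annulus, cut off near the boundary, has energy at most $\lambda+\varepsilon$.
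\end{proof}

Let $\uL$ be premonotone. Add to $P$ one point on each $\alpha_i$. For $r\in\Z^g$, let $\alpha^r$ be the braid which moves the $i$-th new point $r_i$ times around $\alpha_i$. Given $\beta\in\B_\uL$, there is a unique $r$ for which the strands of $\beta\alpha^r$ have total class zero in $H_1(\widehat\Sigma)$. Setting $\widehat\beta=\beta\alpha^r$ defines a homomorphism $\B_\uL\to\B_{k+g}(\Sigma)$.

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $H$ generate $\varphi\in\Ham_\uL(\Sigma)$ with $b(\varphi)=\beta$, and apply Proposition \ref{prp:discs} to $\uK=\uL$. By \cite[Section 3]{MT}, the isotopy of $H$ can be deformed with fixed ends to one that preserves each $\alpha_i$. Hence $[\partial u^+]=\beta\alpha^r$ for some $r$. Since $\partial u^+$ bounds in $X$, this braid is $\widehat\beta$. Similarly $[\partial u^-]=\widehat\beta^{-1}$.

Let $m$ be the multiplicity of $A$ on the component of $\widehat\Sigma\setminus\uL$ containing the caps. By \cite[Section 2.1]{MT}, $X_l\cdot A=m$ and $\Delta\cdot A=2(k+2g-1)m$. Therefore
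\begin{equation}\label{eq:m}
\delta m\le(k+g)\norm H+\varepsilon,\qquad \mathcal D\cdot u^++\mathcal D\cdot u^-=(p+2k+4g-2)\,m .
\end{equation}
If $m=0$ then $\beta=1$, which proves the first bound. If $g=0$, both $\mathcal D\cdot u^\pm$ are at least $\abs\beta_\uL$. With Lemma \ref{lem:upper} this proves the two-sided estimate.

For $v\in\R_{\ge0}^p$ with $\sum v_l\le\delta$, put
\[
w_v(u)=\frac{\delta-\sum v_l}{2(k+2g-1)}\,\Delta\cdot u+\sum_lv_l\,X_l\cdot u .
\]
The homomorphisms of \cite[Section 4.3]{MT} are differences of actions, and can be computed on any capped chord. Using the capping $u^+$, their definition gives
\[
\mathfrak f(\beta)=\frac1{k+g}\max_{v,v'}\abs{w_v(u^+)-w_{v'}(u^+)}.
\]
Now $w_v(u^\pm)\ge0$ and $w_v(u^+)+w_v(u^-)=\delta m$. Thus $\mathfrak f(\beta)\le\frac{\delta m}{k+g}$, and \eqref{eq:m} concludes the proof.
\end{proof}

\section{Extending quasimorphisms}\label{sec:ext}

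We shall use freely that homogeneous quasimorphisms are constant on conjugacy classes and additive on commuting elements \cite{scl}.

\subsection{The statement}

Let $S$ be a closed oriented surface with finitely many punctures and $\chi(S)<0$. Let $G$ be a subgroup of finite index in its mapping class group. A \emph{domain} is an isotopy class of connected proper subsurfaces with essential boundary curves, other than pairs of pants. Its \emph{level} $\xi$ is $0$ for an annulus, and otherwise the number of curves in a pants decomposition. A domain properly contained in another has smaller level. For a domain $Z$, let $\CC(Z)$ be its curve graph, defined for annuli as in \cite{MM}. Let $G_Z$ be the group of elements of $G$ having a representative supported in $Z$.

\begin{thm}\label{thm:ext}
Let $c$ be a non-empty multicurve and $\psi$ a homogeneous quasimorphism on $\Stab_G(c)$. Then $\psi$ extends to a homogeneous quasimorphism on $G$ if and only if
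\begin{equation}\label{eq:stable}
\psi(fhf^{-1})=\psi(h)
\end{equation}
whenever $f\in G$, $h\in G_Z$, and the domains $Z$ and $fZ$ are both disjoint from $c$.
\end{thm}

We recall the tools. By \cite{BBF15}, see also \cite[Section 2]{BBF16}, the mapping class group has a normal subgroup $\mathcal S$ of finite index with the following properties.
\begin{itemize}
\item[(S1)] If $f\in\mathcal S$ and an essential curve $v$ can be made disjoint from $f(v)$, then $f$ preserves the oriented isotopy class of $v$.
\item[(S2)] If $f\in\mathcal S$ preserves a $\pi_1$-injective subsurface and has finite order on it, then it is isotopic to the identity on it. Here isotopies need not fix the boundary.
\item[(S3)] Distinct domains in one $\mathcal S$-orbit have intersecting boundaries.
\end{itemize}
Put $G'=G\cap\mathcal S$, and let $\bY$ be a $G'$-orbit of domains. By (S3) and Behrstock's inequality, subsurface projections between elements of $\bY$ satisfy the projection axioms of \cite{BBF15}. By \cite[Theorem 4.1 and its proof]{BBFS}, they can be modified to $G'$-equivariant projections $\pi_Y(U)\subset\CC(Y)$, defined for $U\ne Y$ in $\bY$, with the properties below. We write $d_Y$ for the diameter of the union of two projections, and $\kappa$ is a constant.
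\begin{itemize}
\item[(P0)] The set $\pi_Y(U)$ has diameter at most $\kappa$, and lies within $\kappa$ of the subsurface projection of $\partial U$.
\item[(P1)] If $d_Y(U,U')>\kappa$, then $\pi_{U'}(U)=\pi_{U'}(Y)$.
\item[(P2)] Given $U$ and $U'$, only finitely many $Y$ have $d_Y(U,U')>\kappa$.
\end{itemize}
After enlarging $\kappa$, (P2) also holds for the subsurface projections of any two multicurves \cite[Lemma 6.2]{MM}. It is essential for us that (P1) is an exact equality.

\subsection{One orbit of domains}

\begin{prp}\label{prp:orbit}
Let $Z$ be a domain, and let $\psi$ be a homogeneous quasimorphism on $G_Z$ which is invariant under conjugation by $\Stab_G(Z)$. If $Z$ is not an annulus, assume that $\psi$ vanishes on all elements fixing a vertex of $\CC(Z)$. Then $\psi$ extends to a homogeneous quasimorphism on $G$ which vanishes on $G_W$ for every domain $W\notin GZ$ with $\xi(W)\le\xi(Z)$.
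\end{prp}

The sum in Step 2 below is modelled on the construction of Hull and Osin for hyperbolically embedded subgroups \cite{HO}.

\begin{proof}
\textbf{Step 1}: a function on pairs of vertices of $\CC(Z)$.

We claim that, for each $\rho$, $\psi$ is bounded on the elements of $G_Z$ which move some vertex by at most $\rho$. For an annulus there are finitely many such elements. Otherwise, $G_Z$ has finitely many orbits of vertices and edges. Let $x_1,\dots,x_n$ represent the vertex orbits. There is a finite set $F\subset G_Z$ such that $d(x_a,hx_b)\le1$ implies $h\in\Stab(x_a)F\,\Stab(x_b)$. An element moving a vertex by at most $\rho$ is conjugate to a product of at most $\rho+1$ elements of this form. As $\psi$ vanishes on vertex stabilisers, the claim follows.

Choose $\rho_0$ so that every $G_Z$-orbit is $\rho_0$-dense in $\CC(Z)$, and set
\[
\theta^+(x,y)=\sup\{\psi(h):h\in G_Z,\ d(hx,y)\le\rho_0\},\qquad\theta(x,y)=\tfrac12\big(\theta^+(x,y)-\theta^+(y,x)\big).
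\]
The function $\theta$ is antisymmetric and $\Stab_G(Z)$-invariant. By the claim, there are constants $C(\rho)$ such that
\begin{equation}\label{eq:theta}
\abs{\theta(x,y)-\psi(h)}\le C(\rho)\quad\text{whenever }d(hx,y)\le\rho .
\end{equation}
Hence $\theta$ is bounded on pairs at bounded distance, and $\theta(x,y)+\theta(y,z)+\theta(z,x)$ is uniformly bounded. For sets $A,B$ of diameter at most $\kappa$, let $\theta(A,B)$ be the mean of the supremum and the infimum of $\theta$ on $A\times B$. This keeps all the properties just listed.

\medskip
\textbf{Step 2}: a quasimorphism on $G'$.

Let $\bY=G'Z$. By invariance, $\theta$ transports to a function $\theta_Y$ for each $Y\in\bY$. For $U\in\bY$ and a vertex $x\in\CC(U)$, put $\pi_U(x)=\{x\}$, and $\pi_Y(x)=\pi_Y(U)$ if $Y\ne U$. On vertices of $\bigsqcup_{U\in\bY}\CC(U)$ define
\[
\Theta(x,x')=\sum_{Y:\ d_Y(x,x')>10\kappa}\theta_Y\big(\pi_Y(x),\pi_Y(x')\big).
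\]
The sum is finite by (P2), and $\Theta$ is antisymmetric and $G'$-invariant. We show that
\begin{equation}\label{eq:cob}
\Theta(x_1,x_2)+\Theta(x_2,x_3)+\Theta(x_3,x_1)
\end{equation}
is uniformly bounded. Let $x_a\in\CC(U_a)$. By Step 1, each $Y$ contributes a uniformly bounded amount to \eqref{eq:cob}. It contributes exactly zero if two of the three sets $\pi_Y(x_a)$ coincide. Call $Y\notin\{U_1,U_2,U_3\}$ \emph{bad} if these three sets are distinct and $d_Y(U_1,U_2)>10\kappa$. By symmetry in the indices, it is enough to show that at most two domains are bad.

For distinct bad domains, write $Y<Y'$ if
\[
\pi_{Y'}(Y)=\pi_{Y'}(U_1)\quad\text{and}\quad\pi_Y(Y')=\pi_Y(U_2).
\]
Any two bad domains $Y,Y'$ are comparable. Indeed, one of $d_Y(U_1,Y')$ and $d_Y(U_2,Y')$ exceeds $\kappa$. In the first case (P1) gives the first equality. Then $d_{Y'}(U_2,Y)>10\kappa$, and (P1) gives the second, so $Y<Y'$. In the other case $Y'<Y$ in the same way.

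If $Y<Y'$, then $d_Y(U_3,U_2)=d_Y(U_3,Y')\le\kappa$. Otherwise (P1) would give $\pi_{Y'}(U_3)=\pi_{Y'}(Y)=\pi_{Y'}(U_1)$, and $Y'$ would not be bad. Symmetrically, $d_{Y'}(U_3,U_1)\le\kappa$. Three bad domains could be labelled so that $Y<Y'$ and $Y'<Y''$. We would get $d_{Y'}(U_1,U_2)\le2\kappa$, a contradiction.

Thus $f\mapsto\Theta(x,fx)$ is a quasimorphism on $G'$. By the bound on \eqref{eq:cob}, its homogenisation $\Phi'$ does not depend on $x$.

\medskip
\textbf{Step 3}: the values of $\Phi'$.

If $x,x'\in\CC(Y)$, only $Y$ can contribute to $\Theta(x,x')$. Taking $Y=Z$ and using \eqref{eq:theta}, we find that $\Phi'=\psi$ on $G'\cap G_Z$.

Next let $h\in G'\cap G_W$, where $W\notin\bY$ and $\xi(W)\le\xi(Z)$. We claim that $\Phi'(h)=0$. No $Y\in\bY$ is contained in $W$, so each $Y$ is either disjoint from $W$ or cut by $\partial W$.

Suppose that some $Y$ is disjoint from $W$. Then $h$ fixes $Y$ and has bounded orbits in $\CC(Y)$. This is clear unless $Y$ is an annulus. In that case $W$ is a different annulus, and $h$ fixes a curve crossing $Y$. Choosing $x\in\CC(Y)$ gives $\Phi'(h)=0$.

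Otherwise $\partial W$ has a projection to every $Y\in\bY$. Fix $x$ and put $m(Y)=d_Y(x,\partial W)$. By (P0) and (P2), $m(Y)\le5\kappa$ for all but finitely many $Y$. Since $h$ preserves $\partial W$,
\[
d_Y(x,h^nx)\le m(Y)+m(h^{-n}Y).
\]
So the number of terms in $\Theta(x,h^nx)$, and their size, are bounded independently of $n$. Again $\Phi'(h)=0$.

\medskip
\textbf{Step 4}: passing from $G'$ to $G$.

Let $N=[G:G']$. The transfer
\[
\Phi(h)=\frac1N\sum_{f\in G/G'}\Phi'(f^{-1}h^Nf)
\]
is a homogeneous quasimorphism on $G$. Let $h\in G_W$ with $\xi(W)\le\xi(Z)$. By Step 3, only cosets with $f^{-1}W\in\bY$ contribute. There are none if $W\notin GZ$. If $W=Z$, they are the cosets meeting $\Stab_G(Z)$, and each contributes $\psi(h)$. Dividing $\Phi$ by their number gives the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Condition \eqref{eq:stable} is clearly necessary. It is also preserved when we subtract from $\psi$ the restriction of a homogeneous quasimorphism on $G$. We use such subtractions to make $\psi$ vanish on $G_Z$ for all $Z$ disjoint from $c$, by induction on the level.

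Assume this is achieved below level $\xi$, and let $Z$ be disjoint from $c$ and of level $\xi$. By \eqref{eq:stable}, $\psi|_{G_Z}$ is $\Stab_G(Z)$-invariant. Suppose $\xi\ge1$ and $h\in G_Z$ fixes a vertex $v$ of $\CC(Z)$. A power of $h$ is a commuting product of elements of groups $G_W$, where $W$ is a component of $Z\setminus v$ or an annulus around a component of $v\cup\partial Z$. These domains have lower level, so $\psi(h)=0$.

Proposition \ref{prp:orbit} therefore gives an extension $\Phi_Z$ of $\psi|_{G_Z}$. By \eqref{eq:stable}, it agrees with $\psi$ on $G_{Z'}$ for every $Z'\in GZ$ disjoint from $c$. Finitely many $G$-orbits of level $\xi$ contain a domain disjoint from $c$. Subtracting one $\Phi_Z$ for each of them completes the inductive step.

Finally, every element of $\Stab_G(c)$ has a power which is a commuting product of elements of groups $G_Z$ with $Z$ disjoint from $c$. So after the last step nothing is left of $\psi$.
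\end{proof}

\section{Proof of the main result}\label{sec:main}

\subsection{Outline}

If $g=0$, part i) of Theorem \ref{thm:main} follows from Theorem \ref{thm:explicit}. Indeed, elementary braids fall into finitely many conjugacy classes of $\Gamma$, so $\abs q$ is bounded by a multiple of $\abs\cdot_\uD$.

Assume then $g\ge1$ and $\delta>0$. We place $j$ concentric circles in each disc and fewer than $j$ circles outside the discs. A diffeomorphism in $\Ham_\uD(\Sigma)$ need not preserve this link. Still, each of its chords consists of $k$ clusters of $j$ strands which follow the discs, together with other strands that are too few to imitate a cluster. This counting is what verifies \eqref{eq:stable}.

\subsection{A link with few circles outside the discs}

\begin{lem}\label{lem:link}
For a suitable $j\ge2$ and suitable caps, there is an $\eta$-monotone link $\uK\subset\Sigma$ with $\eta>0$, made of $j$ concentric circles in each $D_i$, the outermost being $\partial D_i$, and fewer than $j$ circles disjoint from the discs.
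\end{lem}

\begin{proof}
Let $a=1-k\lambda$, so that $0<a<\lambda$. A pants decomposition of $Q=\widehat\Sigma\setminus\bigcup D_i$ has $e=k+2g-2\ge1$ pairs of pants and $e'=k+3g-3\ge1$ curves. Put $r=\lfloor ja/\lambda\rfloor+1$, so that $0<r\lambda-ja\le\lambda$. Since $a<\lambda$, we can fix $j$ so large that
\[
r\ge e+e',\qquad r+g-1<j .
\]
With $s$ the total area of the caps, define
\[
2\eta=\frac{r\lambda-j(a+s)}{r+je},\qquad t=\frac{\lambda-2\eta}j .
\]
For $s=0$ we have $0<2\eta<\frac\lambda{j+1}$, and hence $t>2\eta$. If $p\ge1$, take $s>0$ so small that these inequalities persist and $s<t$. Note that
\[
jt+2\eta=\lambda,\qquad e(t-2\eta)+(r-e)t=a+s .
\]
Cut each $D_i$ into a disc of area $t+2\eta$ and $j-1$ annuli of area $t$. Cut $Q$ into $e$ pairs of pants of area $t-2\eta$ and $r-e$ annuli of area $t$, by replacing each curve of a pants decomposition with at least two parallel copies. Arrange that all caps lie inside one annulus. This uses $e'+r-e=r+g-1$ circles in $Q$. Every region $B$ has planar closure and satisfies $\mathrm{Area}(B)+2\eta(k_B-1)=t+2\eta$.
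\end{proof}

\subsection{The lower bound}

Fix this link and a configuration $R\in T$. We may take the base points $P_i$ in $R$. Let $E_i$ be a disc slightly larger than $D_i$, and let $E=\bigcup E_i$. Each $E_i$ contains $j$ points of $R$, and fewer than $j$ points of $R$ lie outside $E$.

The group $\Gamma$ is the preimage of a subgroup of finite index of $\Mod(\Sigma)$. Let $G$ be the preimage of the same subgroup in $\Mod(\Sigma,R)$. It contains all braids. Collapsing each $E_i$ to $P_i$ and forgetting the other points gives a homomorphism
\[
\pi:\Stab_G(\partial E)\to\Gamma .
\]

\begin{lem}\label{lem:stable}
The quasimorphism $q\circ\pi$ extends to a homogeneous quasimorphism $\Phi$ on $G$.
\end{lem}

\begin{proof}
We check \eqref{eq:stable} for $c=\partial E$, regarding the points of $R$ as marked points. Choose representatives so that $h$ is supported in $Z$, and $Z$ and $f(Z)$ do not meet $\partial E$.

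Suppose first that $Z$ and $f(Z)$ both lie outside $E$. A component $U$ of $\Sigma\setminus Z$ contains exactly $\lfloor\#(R\cap U)/j\rfloor$ of the discs $E_i$, because fewer than $j$ points lie outside $E$. The same holds for $f(U)$, which contains as many points of $R$ as $U$ does. So $U$ contains equally many points of $P$ and of $f^{-1}(P)$. There is therefore an isotopy supported away from $Z$ whose final map $f'$ takes $P$ to $f^{-1}(P)$. The map $ff'$ preserves $P$ and is isotopic to $f$ in $\Sigma$, so it defines an element of $\Gamma$. As $f'$ commutes with $h$, this element conjugates $\pi(h)$ to $\pi(fhf^{-1})$.

Otherwise we may assume by symmetry that $Z\subset E_1$. Then $\pi(h)=1$. If $f(Z)\subset E$, also $\pi(fhf^{-1})=1$. If $f(Z)$ lies outside $E$, let $\overline Z\subset E_1$ be the disc obtained by filling in the holes of $Z$. Each $E_i$ is contained in $f(\overline Z)$ or disjoint from it, and $f(\overline Z)$ contains at most $j$ points of $R$. Thus $fhf^{-1}$ is supported in a disc containing at most one point of $P$, and again $\pi(fhf^{-1})=1$.
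\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} i)]
Let $H$ generate $\varphi\in\Ham_\uD(\Sigma)$, and apply Proposition \ref{prp:discs} to $\uK$. Join $R$ to the start of the chord by a path in $T$, and let $h\in G$ be the mapping class of the braid $[\partial u^+]$. It is a product of $n$ meridians, where
\[
n\le\frac{d\norm H+\varepsilon}{\min\{\eta,s_1,\dots,s_p\}} .
\]
Hence $\abs{\Phi(h)}\le Cn$, where $C$ is the defect of $\Phi$ plus the maximum of $\abs\Phi$ on meridians.

The class $h$ is represented by $\rho'\varphi\rho$, where $\rho$ and $\rho'$ are the final maps of isotopies sliding the points along $\uK$. These isotopies can be chosen to preserve each $D_i$ at all times. Therefore $h$ stabilises $\partial E$, and $\pi(h)$ is the mapping class of $b(\varphi)$. So $q(b(\varphi))=\Phi(h)$. Let $\varepsilon\to0$ and take the infimum over $H$. This bounds $\abs{q(b(\varphi))}$ by a fixed multiple of $\norm\varphi$, and we apply the bound to $\varphi\psi^{-1}$.
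\end{proof}

\subsection{Small discs}

When $\delta<0$ a disc can be parked in the free room, an idea familiar from the case of one displaceable disc; compare \cite{Kh11,Kh15}. To include $\delta=0$, where the disc does not quite fit, we vary the area form.

\begin{lem}\label{lem:small}
Let $(Q,\omega)$ be a compact connected surface of area $2\lambda$, and let $D$ be a disc of area $\lambda$ in its interior. For all $\gamma\in\pi_1(Q)$ and $\varepsilon>0$, there is a compactly supported Hamiltonian isotopy of energy at most $2\lambda+\varepsilon$ which moves $D$ back to itself along $\gamma$.
\end{lem}

\begin{proof}
Pick interior points $x$ of $D$ and $y$ of $Q\setminus D$. Every homotopy class of paths from $x$ to $y$ contains an embedded arc. So $\gamma$ is represented by an embedded arc $e_1$ from $x$ to $y$, followed by the reverse of another one, $e_2$. For $i=1,2$ choose discs $A_i,B_i$ of area $\lambda$ with $x\in\operatorname{int}A_i\setminus B_i$ and $y\in\operatorname{int}B_i\setminus A_i$. We ask that their boundaries meet transversally in two points and that their union be a disc containing $e_i$.

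Two discs of equal area which contain $x$ and avoid $y$ are isotopic through such discs, and by Moser's argument the area can be kept constant. The isotopy of the boundary is then generated by a Hamiltonian supported near the moving circle. The same holds with $x$ and $y$ exchanged. We obtain Hamiltonians $H_1,H_2,H_3$, vanishing near $x$ and $y$, whose flows take $D$ to $A_1$, $B_1$ to $B_2$, and $A_2$ to $D$.

Choose non-negative $2$-forms $\mu_x,\mu_y$ of integral $1$, supported so close to $x$ and $y$ that they miss the supports of the $H_i$ and the boundaries of the five discs. For $0<t<1$ put
\[
\omega_t=t\omega+(1-t)\lambda(\mu_x+\mu_y).
\]
For this form $Q$ still has area $2\lambda$, the five discs still have area $\lambda$, and the three flows are generated by $tH_i$. As in Lemma \ref{lem:upper}, a half turn in a disc neighbourhood of $A_i\cup B_i$ exchanges $A_i$ and $B_i$ with energy at most $\lambda$. The concatenation
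\[
D\to A_1\to B_1\to B_2\to A_2\to D
\]
follows $\gamma$ and has energy at most $2\lambda+t\sum\norm{H_i}$. By Moser's argument, an isotopy preserving $D$ takes $\omega_t$ to $\omega$. It remains to choose $t$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} ii)]
Any braid is the product of a pure braid and at most $k-1$ half twists, each of norm at most $\lambda$. Forgetting the strands one at a time shows that a pure braid is a product of $k$ braids, the $i$-th of which moves only $P_i$. Remove from $\Sigma$ the interiors of the discs other than $D_i$, and also a disc of area $-\delta$ if $\delta<0$. What is left has area $2\lambda$. By Lemma \ref{lem:small}, each of the $k$ factors has norm at most $2\lambda$.
\end{proof}

\section{Growth of Hofer norms on braid groups}\label{sec:growth}

A suitable power of a mapping class is a commuting product of \emph{pure components}. These are powers of Dehn twists and pseudo-Anosov maps of subsurfaces, and their supports are disjoint and pairwise non-isotopic. Theorem A of \cite{BBF16}, together with Bavard duality \cite{scl}, says the following.

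\begin{thm}[Bestvina--Bromberg--Fujiwara]\label{thm:BBF}
Let $\Gamma$ have finite index in the mapping class group of a surface of finite type, and let $h\in\Gamma$. All homogeneous quasimorphisms on $\Gamma$ vanish at $h$ if and only if the pure components of $h$ can be divided into families of two types:
\begin{enumerate}
\item[a)] one pseudo-Anosov component, a non-zero power of which is conjugate in $\Gamma$ to its inverse;
\item[b)] components $h_1,\dots,h_t$ such that $h_1^{m_1},\dots,h_t^{m_t}$ are conjugate in $\Gamma$, for non-zero integers with $\sum1/m_i=0$.
\end{enumerate}
\end{thm}

Assume $\delta>0$. We choose $\Gamma$ so that these conjugacies can be realised by braids. Let $\mathcal S<\Mod(\Sigma)$ be a normal subgroup of finite index satisfying (S1) and (S2). For the torus take the congruence subgroup of level $3$. For the disc and the annulus, $\Mod(\Sigma)$ is trivial.

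If $\uL=\uD$, let $R=P$ and $\widehat\beta=\beta$, and let $\Gamma$ be the preimage of $\mathcal S$ in $\Mod(\Sigma,R)$.

If $\uL$ is premonotone and $g\ge1$, let $R$ consist of $P$ and one point on each $\alpha_i$, and let $\widehat\beta$ be as in Section \ref{sec:floer}. Let $V$ be the quotient of $H_1(\Sigma\setminus R;\Z/(k+g+1))$ obtained by identifying the classes of the small positive loops around the points of $R$. Their common class has order $k+g+1$, since $p\ge1$. Let $\Gamma$ consist of the elements of $\Mod(\Sigma,R)$ which map into $\mathcal S$ and act trivially on $V$. This group contains all meridians, hence all $\widehat\beta$. Since it has finite index, the meridians form finitely many $\Gamma$-conjugacy classes.

In both cases, every homogeneous quasimorphism $q$ on $\Gamma$ satisfies
\begin{equation}\label{eq:q}
\abs{q(\widehat\beta)}\le C_q\norm\beta_\uL\qquad(\beta\in\B_\uL).
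\end{equation}
This is Theorem \ref{thm:main} in the first case, and follows from \eqref{eq:m} in the second. Note also that the mapping class of $\widehat\beta$ is supported in $\Sigma_\uL$, because $\alpha^r$ is a product of twists about boundary curves of $\Sigma_\uL$. The same is then true of its pure components.

\begin{lem}\label{lem:conj}
For pure components of $\widehat\beta$, every conjugacy as in a) or b) can be realised by an element of $\B_\uL$.
\end{lem}

\begin{proof}
Let $f\in\Gamma$ realise the conjugacy. We may assume that it maps the support $W_1$ of one component onto the support $W_2$ of the other. It suffices to find a diffeomorphism which represents an element of $\B_\uL$ and agrees with $f$ on $W_1$. Forget the marked points, and let $\overline W_i\subset\Sigma_\uL$ be the union of $W_i$ with those complementary components which are discs. Then $f(\overline W_1)=\overline W_2$, and $\overline W_i$ is either a disc or has only non-contractible boundary curves.

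\emph{Case 1: the $\overline W_i$ are discs.} There is an isotopy of $\Sigma_\uL$ whose final map agrees with $f$ on $\overline W_1$. The complement of $\overline W_1$ in $\Sigma_\uL$ is connected, so we can adjust the isotopy there to make the final map preserve $P$.

\emph{Case 2: type a), and $\overline W_1=\overline W_2$ is not a disc.} A mapping class conjugating a pseudo-Anosov class to its inverse has finite order. So $f$ has finite order on $W_1$, and hence on $\overline W_1$ once the marked points are forgotten. By (S1) and (S2), it is isotopic to the identity there. Extending the isotopy to a small neighbourhood of $\overline W_1$ gives the required braid.

\emph{Case 3: type b), and the $\overline W_i$ are not discs.} Then they are disjoint. Let $v$ be a boundary curve of $\overline W_1$. By (S1), or because $f$ fixes the ends, $v$ and $f(v)$ are isotopic as oriented curves. They therefore cobound an annulus $A$. Since $\overline W_1$ lies to the left of $v$ and $\overline W_2$ to the left of $f(v)$, one of them is contained in $A$. So both are annuli, and $f|_{\overline W_1}$ is isotopic to the inclusion in $\Sigma$.

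If $\uL\neq\uD$, then $v$ and $f(v)$ have the same class in $V$, so $A$ contains no point of $R$. This makes $W_1$ and $W_2$ isotopic in $\Sigma\setminus R$, which is impossible.

If $\uL=\uD$, extend the isotopy to $\Sigma$ and call its final map $f'$. Then $f'^{-1}f$ is the identity on $\overline W_1$, so it preserves each complementary component. Hence each such component contains equally many points of $P$ and of $f'^{-1}(P)=f'^{-1}f(P)$. We can thus adjust $f'$ by an isotopy supported away from $\overline W_1$ so that it preserves $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
If $q(\widehat\beta)\ne0$ for some homogeneous quasimorphism $q$ on $\Gamma$, then \eqref{eq:q} gives linear growth. Assume there is no such $q$, so that Theorem \ref{thm:BBF} applies.

Let $\mathcal M<\Mod(\Sigma,R)$ be the group of classes supported in $\Sigma_\uL$. Consider the sequences in $\mathcal M$ which are images of $\abs\cdot_\uL$-bounded sequences in $\B_\uL$. By the invariance of the word norm, they form a normal subgroup $\mathcal N$ of $\mathcal M^{\mathbb N}$. For $h\in\mathcal M$, let $[h]$ be the class of $(h^n)_n$ modulo $\mathcal N$. Then $[hh']=[h][h']$ whenever $h$ and $h'$ commute. Moreover $[h]$ does not change when $h$ is conjugated by a braid, since constant sequences of braids lie in $\mathcal N$.

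We now apply Lemma \ref{lem:conj}. For a component $h$ of type a), $[h]$ has finite order. For a family of type b), we have $[h_1]^{m_1}=\dots=[h_t]^{m_t}$. With $M=\prod m_i$ this gives
\[
[h_1\cdots h_t]^M=[h_1]^{m_1M\sum1/m_i}=1.
\]
So $[\widehat\beta]$ has finite order: for some $N\geq1$, the mapping class of $\widehat\beta^{Nn}$ is that of a braid $\beta_n\in\B_\uL$, with $\abs{\beta_n}_\uL$ bounded.

If $\chi(\Sigma)<0$, braid groups inject into mapping class groups. Forgetting the strands on the $\alpha_i$ gives $\beta^{Nn}=\beta_n$, so $\abs{\beta^n}_\uL$ is bounded.

If $\chi(\Sigma)\ge0$, then $\uL=\uD$ and $\beta^{Nn}=\beta_n\zeta_n$, where $\zeta_n$ is traced by a loop of diffeomorphisms of $\Sigma$. On the torus this is a loop of translations. It is a product of two primitive loops, each of which is a product of $k$ elementary braids, so $\abs{\zeta_n}_\uD\le2k$. On the disc or the annulus, $\zeta_n$ is a power of the full rotation. Let $\ell$ be the linking number or the total winding number, respectively. This homomorphism is bounded on elementary braids and injective on the group generated by the full rotation. If $\ell(\beta)\ne0$, Theorem \ref{thm:explicit} gives linear growth. If $\ell(\beta)=0$, then $\ell(\zeta_n)$ is bounded, and so is $\abs{\beta^n}_\uD$.
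\end{proof}

For the word norm on surface groups, the classification in part i) of Corollary \ref{cor:one} is due to Calegari \cite{Ca} and Brandenbursky--Marcinkowski \cite{BM}. We include the short deduction from the above.

\begin{proof}[Proof of Corollary \ref{cor:one}]
i) Let $\gamma_0$ be a non-separating simple loop. There is a simple loop $\gamma_1$ crossing it once such that all $\gamma_0^n\gamma_1$ are simple. So $\abs{\gamma_0^n}_\uD\le2$, and Lemma \ref{lem:upper} applies.

In the other cases we show that the condition of Theorem \ref{thm:BBF} fails. Suppose $\gamma$ is a power of a separating simple loop. Its pure components are twists about the essential ones among the two curves flanking the loop, and there is at least one. No braid takes one of these curves to the other, since $P_1$ lies on their opposite sides. By Lemma \ref{lem:conj}, they do not form a family of type b).

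If $\gamma$ is not a power of a simple loop, Kra's theorem \cite{Kra} shows that it has exactly one pseudo-Anosov component, supported on the subsurface $W$ filled by $\gamma$. This component would have to be of type a). Case 2 of Lemma \ref{lem:conj} would then make a non-zero power of $\gamma$ conjugate to its inverse in $\pi_1(W)$. This is impossible in the fundamental group of an oriented hyperbolic surface.

ii) For $\delta\le0$ use Theorem \ref{thm:main} ii). Let $\delta>0$. For the disc and the annulus, use Theorem \ref{thm:explicit} and the homomorphism $\ell$. On the other surfaces, if $k\ge2$ then $\sigma_1^2$ is a Dehn twist about an essential curve, and its powers grow linearly by Theorems \ref{thm:BBF} and \ref{thm:main}. If $k=1$, then $\chi(\Sigma)<0$ and part i) applies.
\end{proof}

\end{document}
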